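# The Hubbard models accessible with static optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract |** Holography and micromirror devices can give an optical lattice almost any shape. This article determines which Hubbard models such shaping can produce, for static scalar potentials whose lowest band is narrow compared with the gap above it. The answer depends on dimension. A chain supports only nearest-neighbour hopping, whereas in three dimensions every pattern of non-negative hopping amplitudes is accessible. In the plane, a model of finite range is accessible exactly when it hops along the sides and diagonals of one primitive cell, with non-negative amplitudes obeying $t_1,t_2\ge 2\sqrt{t_+t_-}$. On the square lattice this gives the sharp range $0\le t'/t\le 1/2$. No assumption is made about the symmetry, depth or shape of the potential.

**Key points**

- The finite-range Hubbard models obtainable from an isolated lowest band are classified in one, two and three dimensions.
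- A planar lattice can reach $t'/t=1/2$ but cannot exceed it, which limits leading-order superexchange to $J_2/J_1\le 1/4$.
- The triangular model with first- and second-neighbour hopping is inaccessible in the plane.
- The third dimension removes these restrictions, but does not allow negative amplitudes.

## Introduction

The review by Schäfer and co-workers [1] presents the nearest-neighbour Hubbard model as the description of a deep lattice, and surveys tools for shaping the potential. It does not say how far shaping can change the model. The question matters because diagonal hopping $t'$ strongly affects superconductivity in the doped Hubbard model [2]. Likewise, the non-magnetic regime of the $J_1$–$J_2$ antiferromagnet lies near $J_2/J_1=1/2$ [3]. Experiments have realized tunable diagonal hopping [4,5], and both overlaid lattices [6] and digital sequences [7] have been proposed to extend the accessible models.

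Rigorous tight-binding limits are known for prescribed wells of increasing depth [8–10]. They do not constrain potentials whose shape changes as the limit is taken. In the theory of composites, limits of diffusion energies have non-negative jump rates [11], and in three dimensions all such rates occur [12]. For planar resistor networks, the response between terminals on a common boundary is characterized by positivity of circular minors [13,14]. Planarity also restricts the spectral curves of periodic graphs [15].

Here I give necessary and sufficient conditions for a model to arise from *any* static scalar potential. The main result is the planar classification, which to my knowledge is new. Its difficulty is that the potential need not have recognizable wells, and that lattice sites do not lie on a common boundary. The three-dimensional construction adapts the high-contrast idea of ref. [12]. The main text gives the result and its applications, and Supplementary Sections S1–S4 contain the proof.

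## Hopping in static lattices

***Single-band limit.***

Fix a Bravais lattice $\mathbb L\subset\mathbb R^d$, with $d\le3$, and set $\hbar^2/2m=1$. A *static scalar lattice* is an operator $-\nabla^2+V$ with $V$ real, continuous and $\mathbb L$-periodic. Let $E_1(k)\le E_2(k)$ be its two lowest Bloch energies. The function $E_1$ is minimal at $k=0$. Define

$$\varepsilon(k)=E_1(k)-E_1(0),\qquad W=\max\varepsilon,\qquad \Delta=\min E_2-\max E_1 .$$

A single-band Hubbard description with interaction $U\gtrsim W$ requires $U\ll\Delta$. The relevant limit is therefore $W/\Delta\to0$.

A *model* is a real, summable, non-zero family $t_R=t_{-R}$, indexed by $R\in\mathbb L\setminus\{0\}$. Its kinetic Hamiltonian and dispersion are

$$H_t=-\sum_{x,R}t_R\,c^\dagger_{x+R}c_x,\qquad \varepsilon_t(k)=\sum_{R\ne0}t_R\,(1-\cos k\cdot R).$$

Call $t$ *accessible* if there are static scalar lattices $V_j$ and scale factors $\lambda_j>0$ such that

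$$\Delta_j>0,\qquad W_j/\Delta_j\to0,\qquad \lambda_j\varepsilon_j\to\varepsilon_t\ \text{ uniformly}. \tag{1}$$

This definition involves no choice of Wannier functions.

***Accessible models.***

For a basis $e_1,e_2$ of a planar lattice, write $t_1=t_{e_1}$, $t_2=t_{e_2}$ and $t_\pm=t_{e_1\pm e_2}$. Let $\mathcal P$ be the set of non-negative families which, in some basis, vanish outside $\pm e_1,\ \pm e_2,\ \pm(e_1+e_2),\ \pm(e_1-e_2)$ and satisfy

$$\min(t_1,t_2)\ \ge\ 2\sqrt{t_+t_-}. \tag{2}$$

**Theorem.**

1. *For $d=1$, a model is accessible if and only if it has only nearest-neighbour hopping, with positive amplitude.*
2. *For $d=2$, a model of finite range is accessible if and only if it belongs to $\mathcal P$.*
3. *For $d=3$, a model is accessible if and only if $t_R\ge0$ for all $R$.*

*In each case the potentials can be chosen to have finitely many Fourier components.*

***Origin of the constraints.***

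Dividing out the ground state turns the Bloch problem into a problem about an electrical conductor. A small ratio $W/\Delta$ forces this conductor to contain one connected site per cell (Sections S1 and S2). The hopping amplitudes are then effective conductances between sites, so they are non-negative.

In the plane, conducting paths that cross must touch. If long hops are negligible, the conductor separates into pieces that each touch at most four sites (Section S3). Inequality (2) follows from a crossing inequality in the single piece that can carry both diagonals. Conversely, a weakly populated hub in each plaquette attains equality (Box 1 and Section S4).

> **Box 1 | The plaquette hub**
>
> Join a hub to the four corners of a primitive cell by conductances $c_i$. Minimizing over the hub value $u$ gives the star–mesh identity
> $$\min_u\sum_i c_i|u-f_i|^2=\sum_{i<j}\frac{c_ic_j}{\sum_l c_l}\,|f_i-f_j|^2 .$$
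> Use $c_+$ for the corners $0$ and $e_1+e_2$, and $c_-$ for the corners $e_1$ and $e_2$, where
> $$c_\pm=2\sqrt{t_\pm}\,\bigl(\sqrt{t_+}+\sqrt{t_-}\bigr).$$
> The diagonals then have amplitudes $t_+$ and $t_-$. Each side receives $\sqrt{t_+t_-}$ from each of its two plaquettes. Direct links of conductance $t_i-2\sqrt{t_+t_-}$ along the sides complete any model in $\mathcal P$. No links cross.

## Applications

***Square and triangular lattices.***

The $t$–$t'$ model with $t>0$ is accessible in the plane exactly when

$$0\le t'/t\le 1/2 .$$

For fermions, a particle–hole transformation followed by a sublattice sign change reverses $t'/t$. The planar range is thus $|t'/t|\le1/2$, provided electron and hole doping may be exchanged.

Leading-order superexchange is $J_R=4t_R^2/U$, so $J_2/J_1\le1/4$. Any scheme that reaches $J_2/J_1\approx1/2$ by this mechanism must leave the setting of part 2 of the theorem.

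The triangular model with first- and second-neighbour hopping uses twelve hopping vectors, whereas a member of $\mathcal P$ uses at most eight. It is therefore inaccessible in the plane, however small the second amplitude.

By part 3, every planar model with non-negative amplitudes is accessible as a stack of decoupled layers in three dimensions. Tunnelling channels then pass over one another within each layer.

***Cuprate band structures.***

Common fits to cuprates have $t>0$, $t'<0$ and a third-neighbour amplitude $t''>0$. Such a model is inaccessible even in three dimensions, and relabelling does not help.

Indeed, the momentum shifts that keep $t$ real have components $0$ or $\pi$, and they leave $t''$ unchanged. A particle–hole transformation would therefore make $t''$ negative. Without that transformation, $t>0$ forces zero shift, and $t'$ stays negative.

***Optical implementation.***

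Replacing $V(x)$ by $L^{-2}V(x/L)$ multiplies all energies by $L^{-2}$ and preserves their ratios. For large $L$, each of the finitely many Fourier components can be written by a pair of laser beams. Finite optical resolution therefore lowers the energy scale but does not shrink the set of accessible models.

## Outlook

The theorem identifies when shaping suffices and when another tool is needed, such as periodic driving, Raman coupling or higher bands. It concerns the kinetic term in the limit $W/\Delta\to0$, with one band per cell. It gives no useful numerical bound at moderate depth, and the constructed potentials are not optimized for absolute tunnelling rate. Planar models of infinite range, and lattices with several low bands per cell, remain to be classified.

---

# Supplementary Information

Throughout, $\int dk$ denotes the normalized average over the Brillouin zone.

## S1. Reduction to a periodic network

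Every lattice in dimension at most three has an obtuse superbase [16]. Selling's formula, applied to the reciprocal lattice, gives vectors $v_i\in\mathbb L$ and weights $b_i\ge0$ with $\sum_i b_i(p\cdot v_i)^2=|p|^2$. The vectors of positive weight generate $\mathbb L$. For $d=2$ they are edges of a triangular grid, and so define a planar graph.

On the grid $\mathbb L/n$, consider

$$(H_nf)(x)=n^2\sum_i b_i\,[\,2f(x)-f(x+v_i/n)-f(x-v_i/n)\,]+V(x)f(x).$$

By standard finite-difference convergence, its two lowest Bloch energies tend to $E_1$ and $E_2$, uniformly in $k$. Hence each $V_j$ in (1) may be replaced by a sufficiently fine discretization.

Let $\psi>0$ be the periodic ground state of $H_n$. Write wavefunctions as $\psi f$ and subtract the ground energy. This gives a connected periodic graph with masses $m(x)=\psi(x)^2$ and conductances $c(x,y)=n^2b_i\psi(x)\psi(y)$. Normalize the mass of a cell to one. The energy form is

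$$\mathcal E(f)=\sum_{\{x,y\}}c(x,y)\,|f(x)-f(y)|^2 .$$

Write $\mathcal E_c$ for the same sum over one cell. Norms and inner products refer to one cell, with weight $m$. On functions with $f(x+R)=e^{ik\cdot R}f(x)$, the lowest eigenvalue of $\mathcal E_c$ is $\varepsilon(k)\le W$, and all others are at least $\Delta$.

The following facts about networks are standard [17]. Let $T$ be a finite vertex set whose translates $T_R=T+R$ are disjoint, and call these translates *terminals*. The random walk steps from $x$ to $y$ with probability $c(x,y)/c(x)$, where $c(x)=\sum_yc(x,y)$. Let $h_R(x)$ be the probability that the first terminal visited from $x$ is $T_R$. Then $h_R$ is harmonic off the terminals, and $\sum_Rh_R=1$.

Give a path $\gamma=(x_0,\dots,x_n)$ the weight

$$w(\gamma)=\prod_{i=1}^n c(x_{i-1},x_i)\Big/\prod_{i=1}^{n-1}c(x_i).$$

This is $c(x_0)$ times its probability, and is invariant under reversal. An *excursion* is a path from one terminal to another with no intermediate vertex in a terminal. Let $\tau_R\ge0$ be the total weight of excursions from $T_0$ to $T_R$. Then

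$$\mathcal E_c\Bigl(\sum_Re^{ik\cdot R}h_R\Bigr)=\varepsilon_\tau(k), \tag{3}$$

$$\sum_{R\ne0}\tau_R=\mathcal E(h_0)=\min\{\mathcal E(u):u=1\text{ on }T_0,\ u=0\text{ on all other }T_R\}. \tag{4}$$

## S2. Emergence of lattice sites

The link between spectral gaps and metastable sets goes back to Davies [18]. Here a single *connected* set is needed, with an error small relative to $W$. I locate it using the Fourier proof of the linearity test from computer science [19,20].

**Proposition 1.** *There are absolute constants $\eta_0,C>0$ with the following property. If $\eta=W/\Delta<\eta_0$, there is a finite connected set $T$ with disjoint translates such that*

$$\int|\varepsilon_\tau-\varepsilon|\,dk\le C\eta^{1/8}\int\varepsilon\,dk .$$

***Step 1: Bloch functions multiply approximately.***

Let $f_k$ be a normalized lowest eigenfunction, with $f_0=1$. Every function $u$ of quasi-momentum $k$ obeys

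$$\|u\|^2-|\langle f_k,u\rangle|^2\le\mathcal E_c(u)/\Delta. \tag{5}$$

The function $|f_k|$ is periodic and has energy at most $W$. Thus (5) gives $\|\,|f_k|-1\|^2\le2\eta$.

Put $g_k=f_k/\max(1,|f_k|)$. Projection onto the unit disc is a contraction, so

$$|g_k|\le1,\qquad \mathcal E_c(g_k)\le\varepsilon(k),\qquad \|g_k-f_k\|\le\sqrt{2\eta},\qquad \|1-|g_k|\,\|\le\sqrt{2\eta}.$$

The product $g_kg_l$ has quasi-momentum $k+l$, energy at most $4W$ and norm at least $1-2\sqrt{2\eta}$. Applying (5) and then replacing $f_{k+l}$ by $g_{k+l}$ gives

$$|\langle g_{k+l},g_kg_l\rangle|\ge1-3\sqrt{2\eta}-2\sqrt\eta\ge1-7\sqrt\eta. \tag{6}$$

***Step 2: a localized function.***

Set $\Phi_k(x,y)=g_k(x)\overline{g_k(y)}$. This does not depend on the phase of $f_k$. The square of the left side of (6) equals

$$\sum_{x,y\in\text{cell}}m(x)m(y)\,\Phi_k\Phi_l\overline{\Phi_{k+l}}\,(x,y).$$

Average over $k$ and $l$. There is then a vertex $y$ with

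$$\operatorname{Re}\sum_{x\in\text{cell}}m(x)\iint\Phi_k\Phi_l\overline{\Phi_{k+l}}\,(x,y)\,dk\,dl\ge1-14\sqrt\eta .$$

Define $\phi(x)=\int\Phi_k(x,y)\,dk$ on the whole graph, and put $v=|\phi|$. The numbers $\phi(x+R)$ are the Fourier coefficients of $k\mapsto\Phi_k(x,y)$. The double integral therefore equals $\sum_R\phi(x+R)|\phi(x+R)|^2$. Together with Parseval's identity, this gives

$$\sum_Rv(x+R)^2\le1,\qquad \sum_{\text{all }x}m(x)v(x)^3\ge1-14\sqrt\eta,\qquad \mathcal E(v)\le\int\varepsilon\,dk. \tag{7}$$

Take $s=4\eta^{1/4}$. By the first inequality, the set $\{v>1-2s\}$ is finite and disjoint from its translates, and $\max_Rv(x+R)\ge\sum_Rv(x+R)^3$. The second inequality and Markov's inequality now give

$$m\{v>1-s\}\ge1-14\sqrt\eta/s\ge1-s .$$

***Step 3: connectedness.***

Assign to each component of $\{v>1-2s\}$ the mass of its intersection with $\{v>1-s\}$. Suppose all these masses are below $1-2s$. The components can then be divided into two groups, each with assigned mass at least $s$. For the first group, take one component of mass at least $s$ if there is one. Otherwise, collect components until their total first reaches $s$.

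Restrict $(v-1+2s)_+$ to the first group and sum its translates. The resulting periodic function has energy per cell at most $\mathcal E(v)\le W$. It exceeds $s$ on a set of mass at least $s$, and vanishes on another such set. Its variance is thus at least $s^4=256\eta$, contradicting (5) at $k=0$.

Some component $T$ therefore has $m(T)\ge1-2s$.

***Step 4: comparison of dispersions.***

The function in (3) has modulus one on the terminals. Using it as a trial function gives $\varepsilon_\tau(k)\ge(1-2s)\varepsilon(k)$.

On $T$ we have $v>1-2s$. On its translates, (7) gives $v\le2\sqrt s$. Truncating and rescaling $v$ in (4) yields

$$\int\varepsilon_\tau\,dk=\sum_R\tau_R\le(1-2s-2\sqrt s)^{-2}\int\varepsilon\,dk .$$

The pointwise lower bound and the integrated upper bound together give an $L^1$ error of order $\sqrt s\int\varepsilon\,dk$. ∎

***Consequences.***

If $t$ is accessible, Proposition 1 gives $\lambda_j\varepsilon_{\tau^{(j)}}\to\varepsilon_t$ in $L^1$. Every Fourier coefficient converges, including the mean. Hence $t_R\ge0$, and Scheffé's lemma gives

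$$\lambda_j\tau^{(j)}\to t\quad\text{in }\ell^1. \tag{8}$$

This proves necessity for $d=3$. For $d=1$, the connected set $T$ is an interval, so excursions reach only adjacent terminals. This proves necessity for $d=1$.

## S3. The planar constraint

**Proposition 2.** *Suppose (8) holds for planar periodic networks with connected terminals, and $t$ has finite range. Then $t\in\mathcal P$.*

Rescale so that $\sum\tau_R=\sum t_R=1$. Use coordinates $R=(R_1,R_2)$ in a fixed lattice basis. Choose $r\ge1$ such that $t_R=0$ for $|R|_\infty>r$. Then

$$\delta=\sum_{|R|_\infty>r}\tau_R\to0$$

along the sequence. The aim is to approximate $\tau$ by a member of $\mathcal P$. Fix $0<s<1/4$, $K\ge2$ and an integer $M\ge1$.

***Step 1: enlarged sites.***

Replace every edge by two edges in series, each of twice the conductance. Midpoints of edges within a terminal join that terminal. This preserves $\tau$, and each $h_R$ now changes by at most $1/2$ along an edge.

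Define the *sites* $S_R=\{h_R>1-s\}$. They are finite, disjoint translates of $S_0$, and no edge joins two different sites. By the maximum principle, every component of $S_R$ meets $T_R$. Each site is therefore connected.

The *middle* of an excursion from $T_0$ to $T_R$ runs from its first vertex outside $S_0$ to its last vertex outside $S_R$. This definition is symmetric under reversal.

Consider paths that start in $T_0$, do not return to it, and stop on first leaving $S_0$. Their total weight is at most $1/s$. Indeed, each continues to another terminal with probability at least $s$, and all excursions together have weight one.

***Step 2: harmonic functions vary little along most middles.***

Let $g\ge0$ be bounded and harmonic off the terminals. Along the walk stopped at the terminals, $g$ is a non-negative martingale. Write $g_{\rm in}$ and $g_{\rm out}$ for its values at the two ends of the middle. Doob's maximal inequality bounds the weights of three families of excursions from $T_0$.

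- Those on whose middle $g$ exceeds $Kg_{\rm in}$ have weight at most $1/(sK)$.
- For each fixed endpoint $T_R$, those on whose middle $g$ exceeds $Kg_{\rm out}$ have weight at most $1/(sK)$, by reversal.
- Those on whose middle $g$ falls below $g_{\rm in}/K^2$, while $g_{\rm out}\ge g_{\rm in}/K$, have weight at most $1/(sK)$. Here the inequality is applied from the first such fall.

Outside these families, $g$ stays between $g_{\rm in}/K^2$ and $Kg_{\rm in}$. Thus, among excursions with $|R|_\infty\le r$,

$$\max_{\rm middle}g\le K^3\min_{\rm middle}g \tag{9}$$

except on a family of weight at most $B/(sK)$, where $B=(2r+1)^2+2$.

***Step 3: a periodic partition respected by most middles.***

For $i=1,2$ and $n\in\mathbb Z$, put $g_{i,n}=\sum_{R:\,R_i\ge n}h_R$. Given a threshold $0<p\le1/2$, define the *label*

$$\theta_i(x)=\max\{n:g_{i,n}(x)>p\}.$$

It is finite and satisfies $\theta(x+R)=\theta(x)+R$. It is constant along a middle unless some $g_{i,n}$ takes values there on both sides of $p$. Choose $p$ from $K^{-4},K^{-8},\dots,K^{-4M}$, and consider three ranges of $n$.

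- **$n>r$.** Here $g_{i,n}\le g_{i,r+1}$. By optional stopping, excursions on which $g_{i,r+1}$ exceeds $p$ have weight at most $\delta/p$.
- **$n\le-r$.** Here $1-g_{i,n}\le1-g_{i,-r}$. Excursions on which the latter reaches $1/2$ have weight at most $2\delta$.
- **$-r<n\le r$.** There are $4r$ such functions in total. A middle satisfying (9) straddles at most one candidate threshold for each function. Averaging over the $M$ candidates gives a $p$ for which these crossings have total weight at most $4r/M$.

Also discard excursions whose first visited site other than $S_0$ is not the site where they end. On entering $S_a$, the walk ends at $T_a$ with probability above $1-s$. The discarded weight is therefore at most $s/(1-s)$.

Call the remaining excursions with $|R|_\infty\le r$ *good*. The total weight of the others is at most

$$\beta=\frac{s}{1-s}+\frac{4rB}{sK}+\frac{4r}{M}+(5+2K^{4M})\,\delta. \tag{10}$$

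***Step 4: passages with constant label.***

A *passage* is a path between two different sites whose interior vertices avoid all sites. Let $\sigma_R$ be the weight of passages from $S_0$ to $S_R$ whose interior has constant label.

Every good excursion ending in $T_R$ contains such a passage, just before its first entry into $S_R$. The excursions containing a given passage $\gamma$ in this position have total weight at most $w(\gamma)$. To see this, reverse the part preceding $\gamma$: the sums over the preceding and following parts are then both probabilities. Hence $\sigma_R$ is at least the weight of good excursions ending in $T_R$.

For an upper bound, apply (4) with the sites as terminals. Since $h_0>1-s$ on $S_0$ and $h_0<s$ on the other sites, truncating $h_0$ gives $\sum_R\sigma_R\le(1-2s)^{-2}$. Consequently

$$\|\sigma-\tau\|_1\le2\beta+(1-2s)^{-2}-1. \tag{11}$$

***Step 5: topology restricts the range.***

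Let $D$ consist of the vertices outside all sites that have label zero. Its translates are disjoint, so $D$ projects injectively to the torus $\mathbb R^2/\mathbb L$.

Let $D_\alpha$ be the components of $D$, and let $A_\alpha\subset\mathbb L$ index the sites adjacent to $D_\alpha$. Write $\Lambda_\alpha(a,b)=\Lambda_\alpha(b,a)$ for the weight of passages from $S_a$ to $S_b$ with interior in $D_\alpha$. Translation invariance gives

$$\sigma_R=\sum_\alpha\sum_a\Lambda_\alpha(a,a+R). \tag{12}$$

On the torus, contract a spanning tree of $S_0$ to a point $o$. A self-avoiding passage from $S_a$ to $S_b$ through $D$ becomes a simple closed curve of homology class $b-a$.

Two standard facts apply [21]. A non-zero class of a simple closed curve on the torus is primitive. Also, the algebraic intersection number of two classes is their determinant. In particular, two simple closed curves meeting in only one point or one arc have $|\det|\le1$. These facts have three consequences.

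- **(a)** Every non-zero difference within $A_\alpha$ is primitive.
- **(b)** Differences $u$ within $A_\alpha$ and $u'$ within $A_{\alpha'}$, with $\alpha\ne\alpha'$, obey $|\det(u,u')|\le1$. The corresponding curves meet only at $o$.
- **(c)** Distinct $a,b,b'\in A_\alpha$ obey $|\det(b-a,b'-a)|=1$.

For (c), route both curves through one spanning tree of $D_\alpha$, using the same edge from $S_a$. They share exactly one arc, so the determinant is at most one in modulus. It cannot vanish, because then $b-b'=2(b-a)$, contrary to (a).

By (a), the points of $A_\alpha$ are distinct modulo $2\mathbb L$. Thus $|A_\alpha|\le4$.

Suppose first that every $A_\alpha$ has at most three points. All pairs of vectors in the support of $\sigma$ then have $|\det|\le1$. If the support is collinear, it contains at most one primitive pair $\pm R$. Otherwise, two of its vectors form a basis, and all others have coordinates in $\{0,\pm1\}$. The two diagonals cannot both occur, since their determinant has modulus two. In either case $\sigma\in\mathcal P$.

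***Step 6: the four-site component.***

Suppose instead that some $A_\alpha$ has four points. By (c), three can be taken as $0,e_1,e_2$, and the fourth is then $(1,1)$, $(1,-1)$ or $(-1,1)$. After a translation and change of basis,

$$A_\alpha=\{0,\ e_1,\ e_2,\ e_1+e_2\}.$$

By (b), every other component contributes only $\pm e_1$ or $\pm e_2$. Writing $\Lambda=\Lambda_\alpha$, equation (12) gives

$$\sigma_+=\Lambda(0,e_1+e_2),\qquad \sigma_-=\Lambda(e_2,e_1),\qquad \sigma_1\ge\Lambda(0,e_1)+\Lambda(e_2,e_1+e_2).$$

Let $(a,a')$ and $(b,b')$ be the two diagonals. Passages along them cannot have disjoint interiors in $D_\alpha$, because their classes have determinant $\pm2$. This implies

$$\Lambda(a,a')\Lambda(b,b')\le\Lambda(a,b')\Lambda(b,a'). \tag{13}$$

Inequality (13) is the two-by-two circular-minor inequality of refs [13,14]. Here is a direct proof. If it fails, choose $\mu>0$ with

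$$\Lambda(a,a')>\mu\Lambda(a,b'),\qquad \Lambda(b,a')<\mu\Lambda(b,b').$$

Let $u$ be harmonic in $D_\alpha$, with boundary values $1$ on $S_{a'}$, $-\mu$ on $S_{b'}$ and zero elsewhere. The first inequality says that

$$\sum_{y\in S_a,\ x\in D_\alpha}c(y,x)\,u(x)>0 .$$

So $u>0$ at some neighbour of $S_a$. By the maximum principle, that neighbour is joined to $S_{a'}$ within $\{u>0\}$. Likewise, $S_b$ is joined to $S_{b'}$ within $\{u<0\}$. These two passages have disjoint interiors, a contradiction.

Now (13) and the arithmetic–geometric mean inequality give

$$\sigma_1\ge2\sqrt{\Lambda(0,e_1)\Lambda(e_2,e_1+e_2)}\ge2\sqrt{\sigma_+\sigma_-}.$$

Exchanging $e_1$ and $e_2$ gives the same bound for $\sigma_2$. Thus $\sigma\in\mathcal P$.

***Step 7: the limit.***

In (10) and (11), choose $s$ small, then $K$ and $M$ large, and finally go far enough along the sequence to make $\delta$ small. This shows that $t$ is an $\ell^1$ limit of members of $\mathcal P$.

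Every vector in the support of $t$ eventually lies in their supports. If the support of $t$ is collinear, it is therefore a single primitive pair, and $t\in\mathcal P$. Otherwise it contains two independent vectors. Only finitely many bases give both of them coordinates in $\{0,\pm1\}$. Pass to a subsequence with a fixed basis. The support condition and (2) then pass to the limit. ∎

## S4. Construction of the potentials

For a smooth periodic weight $\rho>0$, the potential

$$V=\frac{\nabla^2\sqrt\rho}{\sqrt\rho} \tag{14}$$

has ground state $\sqrt\rho$. Its Bloch energies are the eigenvalues of $Q(f)=\int\rho|\nabla f|^2$ relative to $\int\rho|f|^2$, with integrals over one cell. I first construct a piecewise constant weight.

***Geometry.***

Let $t$ have finite range and satisfy the condition of the theorem. Choose a network on the torus as follows.

- For $d=1$, use one link joining adjacent sites.
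- For $d=2$, use the network of Box 1, omitting links of zero conductance and any unconnected hub.
- For $d=3$, use one link of conductance $t_R$ for each pair $\pm R$ in the support, with a lift joining $0$ to $R$. By general position, these links can be made simple and mutually disjoint away from the site.

In every case, the network energy with site values $e^{ik\cdot R}$, minimized over any hub value, is $\varepsilon_t(k)$.

Thicken the site to a ball $B$, the hub to a ball $B'$, and the links to disjoint tubes. Arrange that the tubes and the connected union $\Omega$ of all these pieces are Lipschitz domains. For a tube $e$ with desired conductance $c_e$, let $\kappa_e>0$ be the least Dirichlet integral of a function equal to $0$ and $1$ on its two end faces. For small $\zeta>0$, set

$$\rho=\begin{cases}1&\text{on }B,\\ \zeta^{1/2}&\text{on }B',\\ \zeta\,c_e/\kappa_e&\text{on tube }e,\\ \zeta^2&\text{elsewhere.}\end{cases}$$

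The geometry stays fixed as $\zeta\to0$. Constants below may depend on it, but not on $k$ or $\zeta$.

***Band gap.***

Let $f_B$ be the mean of $f$ over $B$. Apply the Poincaré inequality to $f$ on $B$, and to the periodic function $|f|$ on $\Omega$ and on the whole torus. This gives

$$0\le\int\rho|f|^2-|B|\,|f_B|^2\le C\bigl(\zeta^{-1/2}Q(f)+\zeta^{1/2}|f_B|^2\bigr). \tag{15}$$

The condition $f_B=0$ has codimension one. By min–max, the second eigenvalue is at least $\zeta^{1/2}/C$ for every $k$.

***Dispersion.***

Take a trial function equal to the network values on the balls and energy-minimizing in each tube. Extend it to the remaining region with bounded $H^1$ norm. This gives

$$|B|\,\varepsilon(k)\le\zeta\,\varepsilon_t(k)+O(\zeta^2).$$

For the converse, let $\zeta\to0$ and $k_\zeta\to k$, and take normalized lowest eigenfunctions. Their energies are $O(\zeta)$. They are therefore bounded in $H^1(\Omega)$, and their gradients tend to zero in $L^2$ on both balls. By (15), $|f_B|^2\to1/|B|$.

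Any weak limit is constant on each ball and has quasi-momentum $k$. Lower semicontinuity of the tube energies gives

$$\liminf\ |B|\,\varepsilon(k_\zeta)/\zeta\ \ge\ \varepsilon_t(k).$$

Thus $|B|\varepsilon/\zeta\to\varepsilon_t$ uniformly, and $W/\Delta=O(\zeta^{1/2})$.

***Smoothing.***

For fixed $\zeta$, mollify $\rho$. The mollified weights keep the same positive upper and lower bounds and converge almost everywhere. Their first two eigenvalues converge uniformly in $k$: upper bounds follow by dominated convergence, and lower bounds by Rellich compactness and lower semicontinuity.

Equation (14) now gives a smooth potential. Approximate it uniformly by a real trigonometric polynomial, which moves each eigenvalue by at most the approximation error. Taking both errors to be $o(\zeta)$ preserves (1).

Finally, a summable non-negative model in $d=3$ is a uniform limit, in dispersion, of its finite truncations. A diagonal sequence realizes it. This completes the proof of the theorem. ∎
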